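\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\PH}{\mathcal{PH}}
\DeclareMathOperator{\Supp}{Supp}

\title{On the relative criteria of Kodaira and Moishezon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claudon and H\"oring stated relative versions of the projectivity criteria
of Kodaira and Moishezon. We give a short proof of the first one, which
allows arbitrary normal singularities on the total space. The second one is
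false as stated: we construct a non-projective Moishezon fibration from a
smooth compact K\"ahler threefold onto a K3 surface. We prove it under an
additional assumption on holomorphic two-forms. None of the proofs uses the
minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

Two classical results guarantee that a compact K\"ahler manifold is
projective. For Kodaira's it suffices that all holomorphic two-forms vanish,
and for Moishezon's that some line bundle is big. The main theorem of Claudon
and H\"oring \cite[Thm.1.1]{CH24} asserts that a fibration $f\colon X\to Y$
of compact K\"ahler manifolds is projective in each of the two corresponding
relative situations:
\begin{itemize}
\item[(K)] pull-back identifies $H^0(Y,\Omega_Y^2)$ with $H^0(X,\Omega_X^2)$;
\item[(M)] $f$ is Moishezon, that is, some line bundle on $X$ is $f$-big.
\end{itemize}
Their treatment of (M), and of both cases when $X$ is singular
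\cite[Thm.3.1]{CH24}, relies on the relative minimal model program (MMP).

The purpose of this note is to obtain these criteria by elementary means.
\emph{We do not prove the whole statement, because case \textup{(M)} is
false.} We prove case (K) in full, disprove case (M), and prove a corrected
form of the latter. Case (K) is contained in the following result.

\begin{theorem}\label{thm:kodaira}
Let $f\colon X\to Y$ be a fibration from a normal compact K\"ahler space onto
a compact K\"ahler manifold. If
$f^*\colon H^2(Y,\sO_Y)\to H^2(X,\sO_X)$ is surjective, then $f$ is
projective.
\end{theorem}

The proof keeps one idea from \cite{CH24}, namely the push-forward identity of
Lemma~\ref{lem:normalise}, which the authors trace to a discussion with
C.~Voisin. We apply it directly on $X$ and test ampleness on the fibres. For
smooth $X$ (see also \cite[Lem.2.36]{HX26}) this is only a modest shortening.
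For singular $X$ it removes the MMP, Chow's lemma and the extension theorem
for reflexive forms, together with the assumption that $X$ is klt and strongly
$\Q$-factorial. Next we have the counterexample to (M).

\begin{theorem}\label{thm:example}
There exist a compact K\"ahler manifold $X$ of dimension three, a K3 surface
$Y$ and a Moishezon fibration $f\colon X\to Y$ which is not projective.

More precisely, $f$ factors as $X\xrightarrow{\pi}V\to Y$, where $V$ is a
compact K\"ahler threefold with $24$ ordinary double points, $V\to Y$ is
projective, $\pi$ is a small resolution, and every line bundle on $X$ has
degree zero on every $\pi$-exceptional curve.
\end{theorem}

Campana and Peternell \cite[Thm.10.1]{CP00} proved that (M) implies
projectivity locally over $Y$, so their conclusion cannot be made global. The
morphism $\pi$ shows in addition that Theorem~\ref{thm:kodaira} fails if the
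base is allowed to have terminal singularities. Hence the first case of
\cite[Thm.3.1]{CH24}, which allows a klt base, is also false as stated. In
Remark~\ref{rem:gap} we locate the step of \cite{CH24} that breaks down. The
example combines Schoen's fibre products of elliptic surfaces \cite{Sch88}
with Verbitsky's degenerate twistor deformations \cite{Ver15}, which are a
form of the classical Tate--Shafarevich twists \cite{AR21}. We are not aware
of an earlier counterexample.

The criterion (M) becomes true once the two-forms that do not come from $Y$
can be detected on a projective manifold.

\begin{theorem}\label{thm:moishezon}
Let $f\colon X\to Y$ be a Moishezon fibration of compact K\"ahler manifolds.
Suppose that there is a holomorphic map $h\colon Z\to X$ from a projective
manifold such that every $\sigma\in H^0(X,\Omega_X^2)$ with $h^*\sigma=0$
lies in $f^*H^0(Y,\Omega_Y^2)$. Then $f$ is projective.
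\end{theorem}

The proof adds to that of Theorem~\ref{thm:kodaira} the semisimplicity of
polarised Hodge structures and a positivity argument from the absolute case
\cite{Moi66,Nam02}. In Section~\ref{sec:applications} we check the hypothesis
when $Y$ is projective and when the general fibre has no holomorphic one-form.
We also recover the application of \cite{CH24} to the MRC fibration, and give
a necessary and sufficient condition for a Moishezon fibration to be
projective.

\section{Notation and basic facts}

Normal spaces and manifolds are assumed connected, and curves are compact and
irreducible. As in \cite{CH24}, by a fibration we mean a proper surjective
holomorphic map whose fibres are connected. It is called projective if it
admits a relatively ample line bundle, and Moishezon if it admits a relatively
big one.

\subsection{Forms and line bundles}\label{ss:forms}

Let $X$ be a normal compact complex space, and let $\PH$ be the sheaf of real
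parts of holomorphic functions. A \emph{closed $(1,1)$-form} will always be
given by smooth real local potentials, so it is a section of
$\mathcal C^\infty/\PH$. It is K\"ahler if the potentials are strictly
plurisubharmonic. Such a form has a class in $H^1(X,\PH)$. Since
$\mathcal C^\infty$ is fine, every class arises in this way, and two forms
have the same class exactly when their difference has a global potential.
There are exact sequences
\[
0\to\R\to\sO_X\xrightarrow{-2\pi\operatorname{Im}}\PH\to0,
\qquad
0\to\R/\Z\to\sO_X^*\xrightarrow{\log|\cdot|}\PH\to0,
\]
and $\exp(2\pi i\,\cdot)$ maps the first to the second.

By the first sequence, the classes in $H^2(X,\R)$ of closed $(1,1)$-forms make
up the subspace
\[
H^{1,1}(X):=\ker\bigl(H^2(X,\R)\to H^2(X,\sO_X)\bigr).
\]
On a K\"ahler manifold this is the usual space of real $(1,1)$-classes.
Representing a basis by forms and using compactness, one sees that the
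K\"ahler classes form an open subset of $H^{1,1}(X)$.

If a closed $(1,1)$-form has integral class, its image in $H^2(X,\R/\Z)$ is
zero. By the second sequence it is then the curvature of a Hermitian
holomorphic line bundle.

\subsection{Ampleness}

We use the following standard results.

\begin{itemize}
\item[(A1)] Ampleness of a line bundle on a compact complex space can be
tested on the reduced irreducible components. A Hermitian line bundle whose
curvature is a K\"ahler form is ample \cite[\S3]{Gra62}.
\item[(A2)] If $f$ is proper, a line bundle that is ample on every fibre is
$f$-ample \cite[Prop.1.4]{Nak87}.
\item[(A3)] A compact Moishezon variety has a modification which is a
projective manifold, and its subvarieties are Moishezon. The irreducible
components of the fibres of a Moishezon fibration are Moishezon
\cite[(8) and Cor.16]{Kol22}.
\item[(A4)] A line bundle $L$ on a compact Moishezon variety is ample if
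$L^{\dim T}\cdot T>0$ for every subvariety $T$ of positive dimension
\cite{Moi66}, \cite[Thm.3.11]{Kol90}.
\end{itemize}

The next lemma and its proof are essentially \cite[Lem.3, Cor.5]{Nam02}.

\begin{lemma}\label{lem:ample}
Let $\omega$ be a K\"ahler class on a compact manifold $X$, and let
$W\subset X$ be a Moishezon subvariety. If a line bundle $L$ on $W$ satisfies
$L\cdot C\geq\omega\cdot C$ for all curves $C\subset W$, then $L$ is ample.
\end{lemma}

\begin{proof}
Let $T\subset W$ be a subvariety of dimension $k>0$. Let
$b\colon\hat X\to X$ be the blow-up of a smooth point of $T$, with exceptional
divisor $E$, and let $\hat T$ be the strict transform of $T$. For small
rational $\varepsilon>0$ the class $b^*\omega-\varepsilon E$ is K\"ahler, so
$b^*L-\varepsilon E$ has non-negative degree on all curves of $\hat T$. A nef
divisor on a projective variety has non-negative top self-intersection
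\cite{Kle66}. Applying this on a projective modification of $\hat T$, we get
\[
0\leq(b^*L-\varepsilon E)^k\cdot\hat T=L^k\cdot T-\varepsilon^k .
\]
We conclude by (A4).
\end{proof}

\section{Proofs of the main theorems}

\subsection{The two criteria}

Let $f\colon X\to Y$ be a fibration from a normal compact space onto a compact
K\"ahler manifold, and set $d=\dim X-\dim Y$. Fix a resolution
$\mu\colon X'\to X$ and write
\[
f_*:=(f\circ\mu)_*\circ\mu^*\colon H^k(X,\R)\longrightarrow H^{k-2d}(Y,\R).
\]
This map is defined over $\Q$ and satisfies the projection formula. For
$\beta\in H^{1,1}(X)$, the number $f_*(\beta^d)$ is the integral of
$\mu^*\beta^d$ over a general fibre of $f\circ\mu$, so it is positive if
$\beta$ is K\"ahler. The class $f_*(\beta^{d+1})$ is represented by a closed
$(1,1)$-current, so it lies in $H^{1,1}(Y)$.

\begin{lemma}\label{lem:normalise}
Let $\beta\in H^{1,1}(X)$ satisfy $v:=f_*(\beta^d)\neq0$. If
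$a=\beta+f^*\delta$ is rational for some $\delta\in H^2(Y,\R)$, then
$\beta-f^*\theta$ is rational for some $\theta\in H^{1,1}(Y)$.
\end{lemma}

\begin{proof}
We have $f_*(\beta^j)=0$ for $j<d$, for reasons of degree. The binomial and
projection formulas therefore give
\[
f_*(a^d)=v,\qquad f_*(a^{d+1})=f_*(\beta^{d+1})+(d+1)v\,\delta .
\]
Put $\theta=f_*(\beta^{d+1})/((d+1)v)$. The first equality shows that $v$ is
rational, and the second that $\theta+\delta$ is rational. Hence so is
$\beta-f^*\theta=a-f^*(\theta+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kodaira}]
By the Hodge decomposition, $H^2(Y,\R)\to H^2(Y,\sO_Y)$ is onto. So the
hypothesis gives
\[
H^2(X,\R)=H^{1,1}(X)+f^*H^2(Y,\R).
\]
Thus the classes $\beta+f^*\delta$, with $\beta$ K\"ahler and
$\delta\in H^2(Y,\R)$, form a non-empty open set, and one of them is rational.
By Lemma~\ref{lem:normalise} there are a K\"ahler form $\omega$ on $X$, a
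closed $(1,1)$-form $\theta$ on $Y$ and an integer $m>0$ such that
$m(\omega-f^*\theta)$ has integral class. By \S\ref{ss:forms} this form is the
curvature of a Hermitian line bundle $L$. On each reduced fibre of $f$ it
restricts to the K\"ahler form $m\omega$. So $L$ is $f$-ample by (A1) and
(A2).
\end{proof}

\begin{remark}
For $X$ smooth, condition (K) implies the hypothesis of
Theorem~\ref{thm:kodaira} by complex conjugation. The theorem also covers the
first case of \cite[Thm.3.1]{CH24} whenever $Y$ is smooth. Indeed, if all
reflexive two-forms on $X$ come from $Y$, then so do all holomorphic two-forms
on a K\"ahler resolution $X'$, and $H^2(X,\sO_X)\simeq H^2(X',\sO_{X'})$
because klt singularities are rational.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:moishezon}]
Choose $\eta\in H^2(X,\Q)$ so close to a K\"ahler class that its $(1,1)$-part
$\omega$ is K\"ahler.

\smallskip
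\emph{Step 1. We modify $\eta$ so that its $(2,0)$-part comes from $Y$.}
Let $N\subset H^2(X,\Q)$ be the space of classes of degree zero on all curves.
Its complexification contains $H^{2,0}(X)\oplus H^{0,2}(X)$. Hence $N$ is a
Hodge substructure, and $H^2(X,\Q)/N$ is of pure type $(1,1)$.

As $Z$ is projective, the Hodge structure $H^2(Z,\Q)$ is polarisable. Taking
an orthogonal complement, we obtain a decomposition of rational Hodge
structures
\[
h^*H^2(X,\Q)=h^*N\oplus I .
\]
Here $I$ is a quotient of $H^2(X,\Q)/N$, so it has type $(1,1)$. Choose
$\nu\in N$ such that $a:=\eta-\nu$ satisfies $h^*a\in I$. Then
$h^*(a^{2,0})=0$, and the hypothesis gives
\[
a=\beta+f^*(\gamma+\bar\gamma),\qquad
\beta\in H^{1,1}(X),\quad\gamma\in H^0(Y,\Omega_Y^2).
\]
For every curve $C\subset X$ we have
\begin{equation}\label{eq:degrees}
\beta\cdot C=a\cdot C=\eta\cdot C=\omega\cdot C .
\end{equation}

\smallskip
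\emph{Step 2. We construct the line bundle.}
Let $F$ be a general fibre. The class $\beta|_F=a|_F$ is rational and of type
$(1,1)$, so a positive integer multiple is the class of a line bundle. This
bundle is ample by (A3), \eqref{eq:degrees} and Lemma~\ref{lem:ample}. In
particular $f_*(\beta^d)>0$. By Lemma~\ref{lem:normalise} and
\S\ref{ss:forms}, there is a line bundle $L$ on $X$ with
$c_1(L)=m(\beta-f^*\theta)$ for some integer $m>0$ and some
$\theta\in H^{1,1}(Y)$. By \eqref{eq:degrees} we have
$L\cdot C=m\,\omega\cdot C$ for every curve $C$ contracted by $f$. So $L$ is
ample on every component of every fibre, by (A3) and Lemma~\ref{lem:ample}. It
is therefore $f$-ample by (A1) and (A2).
\end{proof}

\subsection{The counterexample}

We start from a projective small resolution and deform it. The K\"ahler
property survives the deformation, while the line bundles of non-zero degree
on the exceptional curves do not.

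\begin{proof}[Proof of Theorem~\ref{thm:example}]
There are four steps.

\smallskip
\emph{Step 1. A projective threefold.}
Let $p\colon S\to\PP^1$ be a projective elliptic K3 surface whose singular
fibres are $24$ irreducible curves with one node each. A general Weierstrass
equation with coefficients of degrees $8$ and $12$ defines such a surface
\cite[Ch.11]{Huy16}.

The fibre product $V_0=S\times_{\PP^1}S$ is smooth at $(s,s')$ unless both $s$
and $s'$ are critical points of $p$. This leaves the $24$ points $(s,s)$ with
$s$ a node of a fibre. Near $s$ we can write $p=xy$, so near $(s,s)$ the
equation of $V_0$ is $xy=x'y'$, or equivalently
\[
(x-x')\,y=(y'-y)\,x'.
\]
This is an ordinary double point, and the diagonal of $V_0$ is the plane
$x-x'=y'-y=0$ through it. At all other points the diagonal is a Cartier
divisor. Its blow-up $X_0\to V_0$ is therefore a small resolution, which
replaces each double point by a smooth rational curve. The threefold $X_0$ is
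smooth and projective. Let $f,g\colon X_0\to S$ be the two projections, and
put $q=p\circ f=p\circ g$. The fibres of $f$ are connected.

\smallskip
\emph{Step 2. We deform the first factor.}
Let $\sigma$ be a nowhere vanishing holomorphic two-form on $S$. Let
$D\subset\PP^1$ be a disc, with coordinate $z$, over which $p$ is smooth.
Choose a smooth two-form $\chi$ on $\PP^1$, of integral $1$ and with compact
support in $D$. By Dolbeault's lemma, $\chi=dz\wedge du$ on $D$ for some
smooth function $u\colon D\to\C$. This function is holomorphic outside
$\Supp\chi$.

Cover $p^{-1}(D)$ by holomorphic charts $(z,w)$ in which $\sigma=dz\wedge dw$.
The changes of chart are locally of the form $(z,w)\mapsto(z,w+c(z))$ with $c$
holomorphic. For $t\in\C$, replace each of these charts by
\[
(z,\;w+t\,u(z)).
\]
The new charts have the same transition functions as the old ones. Outside
$p^{-1}(\Supp\chi)$ they are holomorphic for the old structure. So they define
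a complex structure $S_t$ on the differentiable manifold $S$, equal to the old
one outside $p^{-1}(\Supp\chi)$. The map $p$ is holomorphic on $S_t$. The form
\[
\sigma_t:=\sigma+t\,p^*\chi
\]
equals $dz\wedge d(w+tu)$ in the new charts, so it is holomorphic and nowhere
zero on $S_t$. Thus $S_t$ is a K3 surface.

The open set $q^{-1}(D)\subset X_0$ is $p^{-1}(D)\times_Dp^{-1}(D)$, with
charts $(z,w,w')$. Replacing these by $(z,w+tu(z),w')$, we get in the same way
a complex structure $X_t$ on $X_0$, unchanged outside $q^{-1}(\Supp\chi)$. The
maps $f\colon X_t\to S_t$ and $g\colon X_t\to S$ are holomorphic, and
\[
\pi=(f,g)\colon X_t\longrightarrow V_t:=S_t\times_{\PP^1}S
\]
is still a small resolution of $24$ ordinary double points.

Adding $t$ as a further coordinate to all these charts exhibits the $S_t$ and
the $X_t$ as the fibres of two proper holomorphic submersions onto $\C$. In
such a family, the fibres near a K\"ahler fibre are K\"ahler
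\cite[Thm.15]{KS60}. Hence $S_t$ and $X_t$ are K\"ahler for small $|t|$.

\smallskip
\emph{Step 3. We choose the parameter.}
Let $e=[p^*\chi]\in H^2(S,\Q)$ be the class of a fibre of $p$. Fix a small $t$
outside the countable set
\[
\Bigl\{-\frac{\alpha\cdot[\sigma]}{\alpha\cdot e}\ :\
\alpha\in H^2(S,\Q),\ \alpha\cdot e\neq0\Bigr\},
\]
and put $X=X_t$, $Y=S_t$, $V=V_t$. A class $\alpha$ of type $(1,1)$ on $Y$
satisfies $0=\alpha\cdot[\sigma_t]=\alpha\cdot[\sigma]+t\,\alpha\cdot e$. By
the choice of $t$, we get $\alpha\cdot e=0$ for every \emph{rational}
$(1,1)$-class $\alpha$ on $Y$.

If $M_1$ and $M_2$ are line bundles on $X$, then
$f_*\bigl(c_1(M_1)\,c_1(M_2)\bigr)$ is such a class. The projection formula
gives
\begin{equation}\label{eq:isotropic}
c_1(M_1)\cdot c_1(M_2)\cdot f^*e=0
\qquad\text{for all }M_1,M_2\in\operatorname{Pic}(X).
\end{equation}

Let $A$ be an ample line bundle on $S$. Since $V$ is a closed subspace of
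$Y\times S$, it is K\"ahler, and the pull-back of $A$ to $V$ is ample over
$Y$. As $\pi$ is bimeromorphic, $L:=g^*A$ is $f$-big. So $V\to Y$ is
projective and $f$ is a Moishezon fibration.

\smallskip
\emph{Step 4. Line bundles have degree zero on the exceptional curves.}
Let $C$ be a $\pi$-exceptional curve and let $M$ be a line bundle on $X$. Let
$B\subset S$ and $G\subset X$ be the reduced fibres of $p$ and $q$ over the
point $q(C)$. The set $G$ has pure dimension two and contains $C$, and
$G\setminus C$ is the complement of a point in the irreducible surface
$B\times B$. Hence $G$ is irreducible, and $f^*e$ is a positive multiple of
its class. Moreover $G$ is projective, since it lies in the region where $X$
and $X_0$ have the same complex structure.

Let $\rho\colon G'\to G$ be a projective resolution, and put $L'=\rho^*L$ and
$M'=\rho^*M$. By \eqref{eq:isotropic},
\[
(L')^2=L'\cdot M'=(M')^2=0 .
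\]
Let $H$ be ample on $G'$. The map $g\circ\rho$ is not constant, so
$L'\cdot H>0$, and there is $\lambda\in\Q$ with $(M'-\lambda L')\cdot H=0$.
Since also $(M'-\lambda L')^2=0$, the Hodge index theorem shows that $M'$ is
numerically equivalent to $\lambda L'$.

Now take a curve $C'\subset G'$ with $\rho(C')=C$. As $g(C)$ is a point, we
have $M'\cdot C'=\lambda\,L'\cdot C'=0$. Thus $M\cdot C=0$. The curve $C$ is
contracted by both $f$ and $\pi$, so neither morphism is projective.
\end{proof}

\begin{remark}
The K\"ahler space $V$ has terminal, hence rational, singularities. So
$R^i\pi_*\sO_X=0$ for $i>0$, and $H^2(V,\sO_V)\simeq H^2(X,\sO_X)$. Since
$\pi$ is small, we also have $H^0(V,\Omega_V^{[2]})\simeq H^0(X,\Omega_X^2)$.
Thus $\pi$ contradicts the first case of \cite[Thm.3.1]{CH24} as well as
\cite[Cor.4.2]{CH24}. It also shows that in Theorem~\ref{thm:kodaira} the base
cannot be allowed to have ordinary double points.
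\end{remark}

\begin{remark}\label{rem:gap}
Let $\mu\colon X'\to X$ be the blow-up of the $24$ exceptional curves. Then
$X'$ is the blow-up of the double points of $V$, so it is projective over both
$X$ and $Y$. In this situation, Step~2 of the proof of \cite[Thm.3.1]{CH24}
contracts an extremal ray once over $X$ and once over $Y$, and identifies the
two contractions.

Here they are different. Each exceptional divisor $Q\simeq\PP^1\times\PP^1$
has normal bundle $\sO(-1,-1)$, and these divisors generate
$\operatorname{Pic}(X')$ together with $\mu^*\operatorname{Pic}(X)$. By
Step~4, every line bundle on $X'$ has the same degree on the two rulings of
$Q$. So a contraction whose target is projective over $Y$ cannot contract one
ruling without the other, whereas $\mu$ contracts only one. The rulings are
distinguished by the pull-back of a K\"ahler class of $X$, but the contraction
theorem for projective morphisms sees only line bundles. Hacon and Xie also
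point out that these two notions of numerical equivalence differ in general
\cite[\S2.4]{HX26}.
\end{remark}

\section{Applications and complements}\label{sec:applications}

The following well-known observation allows us to check the hypotheses of our
criteria on a single fibre.

\begin{lemma}\label{lem:forms}
Let $f\colon X\to Y$ be a fibration of compact K\"ahler manifolds, and let $F$
be the fibre over a regular value. If $H^0(F,\Omega_F^1)=0$, then every
holomorphic two-form $\sigma$ on $X$ whose pull-back to $F$ is zero comes
from $Y$.
\end{lemma}

\begin{proof}
The set $Y^\circ$ of regular values is connected, and over it $f$ is a
differentiable fibre bundle. So each fibre over $Y^\circ$ has $b_1=0$, and the
class of $\sigma$ restricts to zero on it. Being compact K\"ahler, such a
fibre has no non-zero holomorphic one-form, and the pull-back of $\sigma$ to
it vanishes.

Over $Y^\circ$ the bundle $\Omega_X^2$ is filtered with quotients
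$\Omega^2_{X/Y}$, $f^*\Omega^1_Y\otimes\Omega^1_{X/Y}$ and $f^*\Omega_Y^2$. By
the above, the images of $\sigma$ in the first two quotients vanish. Hence
$\sigma=f^*\tau$ with $\tau$ holomorphic on $Y^\circ$. For a K\"ahler form
$\omega$ on $X$ and $d=\dim F$, the current $f_*(\sigma\wedge\omega^d)$ is
closed and of type $(2,0)$, so it is a holomorphic form on $Y$. On $Y^\circ$
it equals $(\int_F\omega^d)\,\tau$. Thus $\tau$ extends to $Y$.
\end{proof}

\begin{corollary}\label{cor:cases}
A fibration $f\colon X\to Y$ of compact K\"ahler manifolds, with general fibre
$F$, is projective in each of the following cases:
\begin{enumerate}
\item $H^0(F,\Omega_F^1)=H^0(F,\Omega_F^2)=0$, for instance if $F$ is
rationally connected;
\item $f$ is Moishezon and $H^0(F,\Omega_F^1)=0$;
\item $f$ is Moishezon and $Y$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), condition (K) holds by Lemma~\ref{lem:forms}, and
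Theorem~\ref{thm:kodaira} applies. In case (2), the same lemma shows that
Theorem~\ref{thm:moishezon} applies with $Z$ a smooth projective modification
of $F$. In case (3) the manifold $X$ is Moishezon, and we take for $Z$ a
smooth projective modification of $X$.
\end{proof}

Case (1) applies to the smooth models of the MRC fibration considered in
\cite{CH24}, so \cite[Thm.1.2]{CH24} is not affected by the counterexample.
The bound on the irregularity in case (2) is sharp, since the general fibre in
Theorem~\ref{thm:example} is an elliptic curve. Case (3) is equivalent to
Moishezon's classical theorem, which we have not used.

Finally, the obstruction in Theorem~\ref{thm:example} is the only one, provided
that limits of curve classes are taken into account.

\begin{proposition}
Let $f\colon X\to Y$ be a Moishezon fibration of compact K\"ahler manifolds.
Let $\Gamma\subset H_2(X,\R)$ be the closed convex cone generated by the
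curves contracted by $f$. Then $f$ is projective if and only if no non-zero
class in $\Gamma$ has degree zero on all line bundles.
\end{proposition}

\begin{proof}
The elements of $\Gamma$ vanish on $H^{2,0}(X)\oplus H^{0,2}(X)$ and are
non-negative on the K\"ahler cone, which is open in $H^{1,1}(X)$. So every
K\"ahler class is positive on $\Gamma\setminus\{0\}$.

If $L$ is $f$-ample, then $c_1(L)+f^*\omega_Y$ is K\"ahler for a suitable
K\"ahler class $\omega_Y$ on $Y$ \cite[Lem.4.4]{Fuj78}. Since $f^*\omega_Y$
vanishes on $\Gamma$, the bundle $L$ is positive on $\Gamma\setminus\{0\}$.

Conversely, fix a K\"ahler class $\omega$. Suppose that the compact convex set
$K=\{\xi\in\Gamma:\omega\cdot\xi=1\}$ does not meet the annihilator of
$\operatorname{NS}(X)$. By the separation theorem, some element of
$\operatorname{NS}(X)\otimes\R$ is positive on $K$. Approximating it by a
rational class and taking a multiple, we find a line bundle $L$ of degree at
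least $1$ on $K$. Then $L\cdot C\geq\omega\cdot C$ for all contracted curves
$C$, and $L$ is $f$-ample by Lemma~\ref{lem:ample} and (A1)--(A3).
\end{proof}

\end{document}
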